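\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}

\newcommand{\jp}{J/\psi}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\bv}{{\bm v}}
\newcommand{\be}{{\bm e}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bs}{{\bm\sigma}}
\newcommand{\sect}[1]{\vspace{6mm}\begin{center}{\large\bf #1}\end{center}}
\renewcommand{\refname}{\centerline{\large\bf REFERENCES}}

\begin{document}

\begin{center}
{\Large\bf Charmonium Polarization in Hadron Collisions\\[2mm]
for Arbitrary Structure Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\footnotesize\noindent
{\bf Abstract.}
Leading twist predictions of the $\jp$ polarization depend on structure
functions and on nonperturbative matrix elements. We derive constraints at
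order $\alpha_s^3$ which depend on neither. The Lam--Tung relation
$1-\lambda=2\nu$ holds for color-octet as well as color-singlet $^3S_1$
production, in every parton subprocess. The $\chi_1$ and $\chi_2$ cross
sections and polarizations obey an exact sum rule, for any mixture of singlet
and octet production. The violation
$\Delta=(1-\lambda-2\nu)/(3+\lambda)$ is non-negative in every channel, and is
at most $1/2$, $2/3$ and $5/7$ for $\jp$'s from $\chi_1$, $\chi_2$ and octet
$^3P_J$ states, respectively. These bounds are optimal. As a consequence, no
structure functions and no $K$-factors can make the color-singlet decay
distribution isotropic unless at least half of the $\jp$'s come from $\chi$
decays.\par}

\sect{INTRODUCTION}

The leptons from $\jp$ decay are nearly isotropic in most fixed target data,
and this has long been difficult to understand in QCD. Tang \cite{Tang} and
V\"anttinen, Hoyer, Brodsky and Tang \cite{VHBT} found a polar anisotropy
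$\lambda\simeq0.5$ for color-singlet production in $\pi N$ collisions. Since
the disagreement survived a rescaling of the direct, $\chi_1$ and $\chi_2$
rates to their measured values, they argued that neither structure functions
nor $K$-factors are to blame. Their evidence is a calculation with particular
parton distributions. A change of distributions, however, alters the
polarization of a channel as well as its rate.

Color-octet channels were later added within nonrelativistic QCD (NRQCD)
\cite{BBL}, with the result $0.31<\lambda<0.63$ at fixed target energy
\cite{BR}. The order $\alpha_s^3$ helicity amplitudes or density matrices are
available \cite{VHBT,GTW,BKV,KKP}, and collider predictions have been carried
to the next order (see {\it e.g.} \cite{SMWC,CGM}). All these predictions need
parton distributions and fitted matrix elements. The known constraints which
need no such input come from rotational invariance and positivity \cite{FLS}.
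They single out the frame-independent combination
\begin{equation}
\Delta=\frac{1-\lambda-2\nu}{3+\lambda},\qquad
\frac{d\sigma}{d\Omega}\propto
1+\lambda\cos^2\theta+\mu\sin2\theta\cos\phi
+\frac{\nu}{2}\sin^2\theta\cos2\phi ,
\label{Delta}
\end{equation}
but restrict it only to $-1\le\Delta\le1$. Isotropy gives $\Delta=1/3$, and
the Lam--Tung relation of lepton pair production \cite{LT} is $\Delta=0$.

In this paper we find the exact range of $\Delta$ at order $\alpha_s^3$ for
each of the standard singlet and octet channels (Table 1). We also obtain a sum
rule, Eq.~(\ref{sumrule}), between the $\chi_1$ and $\chi_2$ polarizations.
The results hold for any beam and target, in any bin of $x_F$ and $p_\perp>0$.
They turn the argument of Refs.~\cite{Tang,VHBT} into an inequality,
Eq.~(\ref{csm}), valid for all structure functions, and extend it to NRQCD.

For the singlet $^3S_1$ state, $\Delta=0$ is the crossed form of a known
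property of $\Upsilon\to ggg$ (see \cite{KW}). It can also be read off
the density matrices of Refs.~\cite{VHBT,KCKG}, and we do not claim it as new.
The isotropy of the spin-zero channels is standard. To our knowledge the
octet relation, the three $P$-wave ranges and the sum rule have not been given
before.

\sect{PRODUCTION AMPLITUDES OF $\psi$ AND $\chi_J$ STATES}

We assume collinear factorization with gluons and massless light quarks. At
order $\alpha_s^3$ and $p_\perp>0$ the subprocesses are $gg\to c\bar c\,g$,
$q\bar q\to c\bar c\,g$ and $qg\to c\bar c\,q$, together with the charge
conjugate of the last. Each $c\bar c$ state is treated at lowest order in the
quark velocity $\bv$, and we use units in which $M=2m_c=1$.

Let all three light partons be incoming, with $k_1+k_2+k_3=P$. The invariants
$s_i=(P-k_i)^2$ are a permutation of $s>1$, $t<0$, $u<0$, and $\sum s_i=1$.
Define
\begin{equation}
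x_i=1-s_i,\qquad Q=s_1s_2s_3>0,\qquad R=-(s_1s_2+s_2s_3+s_3s_1)>0 ,
\end{equation}
so that $x_1x_2x_3=-(R+Q)$. In the rest frame of the pair
$k_i=\frac12x_i(1,\bn_i)$, and the unit vectors $\bn_i$ lie in the plane of
the beam and target momenta. We call the normal to this plane $\hat y$.
Taking $\hat z=\bn_1$ and $k_3^x=-k_2^x=\kappa\equiv\sqrt Q/x_1$, we have
\begin{equation}
\bn_1-\bn_2=\frac{2(s_3\hat z+\sqrt Q\,\hat x)}{x_1x_2},\qquad
\bn_1-\bn_3=\frac{2(s_2\hat z-\sqrt Q\,\hat x)}{x_1x_3}.
\label{kin}
\end{equation}
The charm momenta are $p,\bar p=\frac12(1,\pm\bv)$, up to terms of order
$\bv^2$.

\medskip\noindent{\bf Spin structure.}
Unless they are three gluons of equal helicity, one of the incoming partons has
helicity opposite in sign to the other two. We call it the odd parton and label
it 1. By reflection symmetry we may take its helicity to be positive. For
gluons, such amplitudes are known to be simple
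\cite{SW,Ochirov}. We derive the form we need from Berends--Giele currents
\cite{BG} and the squared Dirac equation \cite{Morgan}.

Put $n=(1,\hat z)$, $\be=(\hat x+i\hat y)/\sqrt2$ and
$\epsilon=(0,\sqrt2\,\be)$. Any two vectors of the plane $\cN$ spanned by $n$
and $\epsilon$ have zero scalar product, and any vector orthogonal to $\cN$
lies in $\cN$. The polarization vectors of an odd gluon 1 and of negative
helicity gluons 2, 3 can all be chosen in $\cN$. With a common normalization
they are
\begin{equation}
E_i=\epsilon+z_in,\qquad z_1=0,\qquad
z_2=-\frac{\sqrt Q}{s_3},\qquad z_3=\frac{\sqrt Q}{s_2},
\label{pol}
\end{equation}
where $z_i=k_i^x/(k_i^0-k_i^z)$ for $i=2,3$. Note that $E_i\cdot P=z_i$,
$E_i\cdot k_1=0$, $z_2z_3=-s_1$ and $z_3-z_2=s_1/\kappa$.

The charm line couples to the Feynman gauge fields $A_I$ generated by subsets
$I$ of the light partons. They satisfy $k_I\cdot A_I=0$. For fields in $\cN$
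the four-gluon vertex vanishes, and the color-ordered three-gluon vertex gives
(with the coupling absorbed in $A$)
\begin{equation}
A_{IJ}=-\frac{2}{(k_I+k_J)^2}
\left[(A_I\cdot k_J)A_J-(A_J\cdot k_I)A_I\right],
\label{BG}
\end{equation}
which is again in $\cN$. If the odd parton is a quark or antiquark, its spinor
is annihilated by $\sla n$ and $\sla\epsilon$. Gluon 3 then cannot attach next
to it, and the light quark current is orthogonal to $\cN$. Hence
$A_I\in\cN$ in all cases.

Squaring the Dirac equation $(\sla\ell+\sla A-m_c)\psi=0$ gives a line with
propagators $1/(m_c^2-\ell^2)$ and vertices
$2A\cdot\ell+\sla k\sla A+\sla A\sla A$. It can be evaluated on right-handed
spinors alone, where
$\sla a\sla b\to(a^0+\bs\cdot{\bm a})(b^0-\bs\cdot{\bm b})$. For
$A=\alpha n+\beta\epsilon$ with $k\cdot A=0$ one finds
\begin{equation}
\sla k\sla A\to\sqrt2\left[\alpha(k^x-ik^y)-\beta(k^0+k^z)\right]\bs\cdot\be,
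\qquad
\sla n\sla\epsilon=-\sla\epsilon\sla n\to-2\sqrt2\,\bs\cdot\be .
\label{pauli}
\end{equation}
Every spin vertex is thus a multiple of $\bs\cdot\be$. Since
$(\bs\cdot\be)^2=0$, the whole line equals $S+T\,\bs\cdot\be$, where $S$ has no
spin vertex and $T$ has exactly one. Boosting the two external spinors from
rest multiplies this on both sides by $1-\frac12\bs\cdot\bv$. The spin-triplet
amplitude, which is the coefficient of $\bs$, is therefore
$T\be-S\bv+O(\bv^2)$. Its terms of order zero and one in $\bv$ are
\begin{equation}
{}^3S_1:\quad T(0)\,\be,\qquad\qquad
{}^3P_J:\quad \cA=\be\,\bw^{\sf T}+h\,{\bf 1},
\label{structure}
\end{equation}
with $\bw=\nabla_{\bv}T(0)$ and $h=-S(0)$. The left index of $\cA$ is the spin
and the right index is the orbital angular momentum. We write
\begin{equation}
\bw=a\,\be+b\,\hat z+c\,\be^* .
\end{equation}
Equation (\ref{structure}) holds for every color configuration.

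In the three-gluon case the only spin vertex is that of gluon 1, which by
(\ref{pauli}) is $-\sqrt2\,x_1\bs\cdot\be$. To see this, note that the spin
vertex represents one chiral half of the field strength, and that by
(\ref{pauli}) this half has the form
$f(n_\mu\epsilon_\nu-\epsilon_\mu n_\nu)$. Its covariant divergence vanishes by
the field equation and the Bianchi identity. As $n\cdot A=\epsilon\cdot A=0$,
this gives $n\cdot\partial f=0$. Among the subsets $I$, only $I=\{1\}$ has
$n\cdot k_I=0$. For three negative helicity gluons the same argument, with
$\hat z$ along none of the $\bn_i$, gives $T=0$.

\medskip\noindent{\bf Subprocesses with light quarks.}
Let partons 1 and 2 be the fermions. The field $A_{12}$ lies in $\cN$ and is
orthogonal to $k_1+k_2$, so it is a multiple of $E_2$. The modulus of the
coefficient depends only on $s_3$, and we omit it. The spin vertex of $E_2$ at
momentum $k_1+k_2$ is again $-\sqrt2\,x_1\bs\cdot\be$, while that of gluon 3
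vanishes. We use
\begin{equation}
\begin{gathered}
2E_i\cdot p=z_i(1-v^z)-v_\perp,\qquad
2E_i\cdot\bar p=z_i(1+v^z)+v_\perp,\qquad v_\perp=v^x+iv^y,\\
2k_i\cdot p=\tfrac12x_i(1-\bv\cdot\bn_i),\qquad
2k_i\cdot\bar p=\tfrac12x_i(1+\bv\cdot\bn_i).
\end{gathered}
\label{rules}
\end{equation}
The momentum $\ell$ equals $p$ at the quark end of the line and $-\bar p$ at
the other end. The two orderings of $A_{12}$ and gluon 3 give
\[
S=\frac{2s_1}{x_3},\qquad
T=\frac{2\sqrt2\,x_1}{x_3}
\left[\pm z_3+z_3\,\bv\cdot(\bn_1-\bn_3)+v_\perp\right].
\]
Terms without a charm propagator do not contribute to $\cA$, because their spin
vertex is independent of $\bv$ and $A_{123}\cdot P=0$. Both orderings have the
same $\bw$ and $h$, so the singlet and octet $P$-wave amplitudes are
proportional. Using (\ref{kin}) and $x_1x_3=s_2+s_1s_3$, and omitting a factor
$4/x_3^2$,
\begin{equation}
a=s_2,\qquad b=\sqrt{2Q},\qquad c=-s_1s_3,\qquad h=-\tfrac12s_1x_3 .
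\label{quark}
\end{equation}
When fermion 2 is the odd parton, $s_1$ and $s_2$ are interchanged. The omitted
factors are the same.

\medskip\noindent{\bf Gluon fusion.}
Let $(ilm)$ denote the coefficient of the color matrix
$t^{a_i}t^{a_l}t^{a_m}$, with gluon $i$ next to the charm quark. From
(\ref{BG}),
\[
A_{12}=-\frac{2\kappa}{s_3}E_2,\qquad
A_{13}=\frac{2\kappa}{s_2}E_3,\qquad
A_{23}=\frac{2}{\kappa}\,\epsilon,\qquad A_{ji}=-A_{ij}.
\]
At $\bv=0$ a scalar vertex of gluon 1 at either end of the line vanishes, and
so does that of $A_{123}$. The remaining terms are
\[
S(123)=\frac{4\kappa z_2z_3}{s_3x_3},\qquad
S(231)=\frac{4\kappa z_2z_3}{s_2x_2},\qquad
S(312)=S(123)+S(231)-\frac{8\kappa z_2z_3}{x_2x_3}.
\]
For $T$ put $\xi=v_\perp/\kappa$. By (\ref{rules}), the product of the scalar
vertices of gluons 2 and 3 is $s_1(1+\xi)$ if 2 precedes 3, and $s_1(1-\xi)$
otherwise. The vertex of $A_{23}$ is $-2\xi$. For example,
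\[
T(123)=-\sqrt2\,x_1\left[
\frac{4s_1\,(1+\xi+\bv\cdot\bn_1-\bv\cdot\bn_3)}{x_1x_3}
-\frac{4\xi}{x_1}\right].
\]
For all three cyclic orderings the results take the form
\begin{equation}
S(ilm)=-\frac{4s_1^2s_l}{\sqrt Q\,x_ix_m},\qquad
T(ilm)=-\frac{4\sqrt2\,x_1}{x_ix_m}
\left[s_1+s_1\,\bv\cdot(\bn_i-\bn_m)-s_l\,\xi\right].
\label{ST}
\end{equation}
Reversing the ordering changes the sign of $\cA$, by charge conjugation.

For equal helicities take $\hat z=-\bn_1$. Then $z_1$ is still zero, $z_2$ and
$z_3$ are replaced by their reciprocals, and $S(123)$ is given by the same
single diagram. Thus $s_1^2$ is replaced by 1 in $S(123)$. The other orderings
follow by relabeling, up to phases which we shall not need.

We now omit the common factor $4/(\sqrt Q\,x_1x_2x_3)$. For odd gluon $j$ the
amplitude $\cA(ilm)$ is $s_lx_l$ times the tensor (\ref{structure}) with
\begin{equation}
h=s_j^2,\qquad
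\bw=2x_j^2\,\be-\sqrt{2Q}\;\frac{s_jx_j}{s_l}\,(\bn_i-\bn_m),
\label{gluon}
\end{equation}
where $\be$ refers to the axis $\bn_j$. For equal helicities $h=1$ and
$\bw=0$. With $\gamma_l=2s_is_m/(x_ix_m)$, Eqs.~(\ref{kin}) and (\ref{gluon})
give
\begin{equation}
c=\gamma_l\,(s_jx_j-2s_l\delta_{jl}),\qquad a=c+2x_j^2,\qquad
b^2+2c^2=4\gamma_l\,s_j^2x_j^2 .
\label{octet}
\end{equation}

For an octet pair the three cyclic orderings add incoherently with equal
weights. Indeed, their color factors are
$C_l=\Tr[t^a(t^{a_i}t^{a_l}t^{a_m}-t^{a_m}t^{a_l}t^{a_i})]$, and the Fierz
identity gives $\sum C_lC_{l'}^*=\frac18(N_c^2-1)(N_c^2-4)\,\delta_{ll'}$.
For a singlet pair they add coherently. Using $\sum s_lx_l=-2R$ and omitting a
further factor $2\sqrt{2Q}/(R+Q)$, the singlet amplitude with odd gluon 1 has
\begin{equation}
\begin{gathered}
b=s_1x_1(s_2-s_3)(s_1^2+R),\qquad c=-\sqrt{2Q}\,s_1x_1(s_1+R),\\
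a=c-\sqrt{2/Q}\;R(R+Q)\,x_1^2 .
\end{gathered}
\label{singlet}
\end{equation}

\sect{POLARIZATION OF THE $\jp$}

If $\rho$ is the normalized Cartesian density matrix of the $\jp$, the lepton
direction $\hat d$ is distributed as $1-\hat d\cdot\rho\cdot\hat d$. Comparison
with (\ref{Delta}) shows that
\begin{equation}
\Delta=1-2\rho_{yy}=\Tr\Pi\rho,\qquad \Pi={\bf 1}-2\hat y\hat y^{\sf T}.
\end{equation}
As emphasized in Ref.~\cite{FLS}, this is linear in $\rho$ and is the same for
every polar axis in the production plane. We may therefore use a different axis
for each helicity configuration. The observed $\Delta$ is an average of the
partonic values, weighted by the rates. Any bound which holds at each point of
the partonic phase space thus holds for all non-negative parton distributions.
We shall establish the values and ranges in Table 1.

\begin{table}[tb]
\begin{center}
\renewcommand{\arraystretch}{1.3}
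\begin{tabular}{|l|c|c|}
\hline
Channel & $\Delta$ & $\tilde\lambda$\\ \hline
$^3S_1^{[1]},\ {}^3S_1^{[8]}\to\psi$ & $0$ & $1$\\
$^1S_0^{[8]}\to\psi$, and $\chi_0\to\psi$ & $1/3$ & $0$\\
$^3P_J^{[8]}\to\psi$ & $[0,\,5/7]$ & $[-2/3,\,1]$\\
$^3P_1^{[1]}\to\chi_1\to\psi$ & $[0,\,1/2]$ & $[-1/3,\,1]$\\
$^3P_2^{[1]}\to\chi_2\to\psi$ & $[0,\,2/3]$ & $[-3/5,\,1]$\\
$^3S_1^{[8]}\to\chi_1\to\psi$ & $1/4$ & $1/5$\\
$^3S_1^{[8]}\to\chi_2\to\psi$ & $13/60$ & $21/73$\\ \hline
\end{tabular}
\end{center}
\caption{Values and optimal ranges at order $\alpha_s^3$, for arbitrary
structure functions. The last column gives the equivalent invariant
$\tilde\lambda=(2\lambda+3\nu)/(2-\nu)=(1-3\Delta)/(1+\Delta)$.}
\end{table}

For the formation of the bound state we use the standard rules of heavy quark
spin symmetry \cite{BR,BKV,KKP}:
\begin{itemize}
\item A $^3S_1$ pair passes its spin to the $\psi$, and a $^1S_0$ pair gives an
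unpolarized $\psi$.
\item For octet $^3P_J$ pairs the orbital index is summed over, so that
$\rho\propto\cA\cA^\dagger$.
\item The singlet $\chi_J$ amplitudes are, with one common constant, the
trace, antisymmetric and symmetric traceless parts $\cA_J$ of $\cA$.
\item An octet $^3S_1$ pair with spin vector $\be$ gives $\chi_J$ states as
$\cA=\be\,\bw^{\sf T}$ does, with $\bw$ summed incoherently over an orthonormal
basis. This uses the usual isotropy of the octet matrix element, which is
discussed in Ref.~\cite{BCV}.
\end{itemize}
As in Ref.~\cite{Tang}, $\chi_J\to\jp+\gamma$ is an electric dipole transition,
and we neglect recoil. Its amplitude is
${\bm\varepsilon}_\psi^*\cdot\cA_J\cdot{\bm\varepsilon}_\gamma^*$, and
integration over the photon gives $\rho\propto\cA_J\cA_J^\dagger$.

\medskip\noindent{\bf Two exact relations.}
By (\ref{structure}), a $^3S_1$ pair has one unit of spin along the odd parton,
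and is not produced at all if there is no odd parton. Since
$\be^\dagger\Pi\be=0$, we obtain
\begin{equation}
1-\lambda=2\nu\qquad
\mbox{for $^3S_1^{[1]}$ and $^3S_1^{[8]}$, in every subprocess.}
\label{LT}
\end{equation}

For the $P$ waves the independent components are
\begin{align*}
\cA_1:\quad& xy=-\frac{ic}{2},\quad xz=\frac{b}{2\sqrt2},\quad
yz=\frac{ib}{2\sqrt2};\\
\cA_2:\quad& xx=\frac c6+\frac a2,\quad yy=\frac c6-\frac a2,\quad
zz=-\frac c3,\quad xy=\frac{ia}{2},\quad xz=\frac{b}{2\sqrt2},\quad
yz=\frac{ib}{2\sqrt2}.
\end{align*}
For a tensor $B$ let $N=\Tr BB^\dagger$, $L=\Tr\Pi BB^\dagger$ and
$X=\Tr\Pi B\Pi B^\dagger$. We use the subscripts 1, 2, 8 for
$B=\cA_1,\cA_2,\cA$. The coefficients $a,b,c,h$ found above are real, and
\begin{equation}
\begin{aligned}
N_1&=\tfrac12(b^2+c^2), & L_1&=\tfrac14b^2, & X_1&=-\tfrac12c^2,\\
N_2&=a^2+\tfrac12b^2+\tfrac16c^2, &
L_2&=\tfrac13ac+\tfrac14b^2+\tfrac19c^2, & X_2&=\tfrac16c^2,\\
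N_8&=a^2+b^2+c^2+2ch+3h^2,\quad & L_8&=h^2+2ah .
\end{aligned}
\label{NLX}
\end{equation}
Mirror helicity configurations contribute equally. From now on $N$, $L$ and $X$
are summed over helicities and colors, so that $\Delta=L/N$. For $\chi_J$'s
from an octet $^3S_1$ pair, the sum over $\bw=\be,\hat z,\be^*$ amounts to
$a^2=b^2=c^2=1$ and $ac=0$. This gives the last two rows of Table 1.

The map $B\to\Pi B\Pi$ is a rotation by $\pi$ about $\hat y$. Hence $X_J/N_J$ is
the mean value of $(-1)^{m_y}$, where $m_y$ is the spin projection of the
$\chi_J$ on the normal to the production plane. According to (\ref{NLX}),
$X_1+3X_2=0$ for every $\bw$. This covers both the singlet and the octet
mechanism, so that
\begin{equation}
\sigma(\chi_1)\,\big\langle(-1)^{m_y}\big\rangle_{\chi_1}
+3\,\sigma(\chi_2)\,\big\langle(-1)^{m_y}\big\rangle_{\chi_2}=0 .
\label{sumrule}
\end{equation}
This holds in every kinematic bin, for all parton distributions and all values
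of the two matrix elements.

The averages in (\ref{sumrule}) are directly measurable. Let
$W(\hat d)=10\,\hat d_y^{\,2}-3$. The angular average of
$\frac32({\bf 1}-\hat d\hat d^{\sf T})W(\hat d)$ is $\Pi$. The lepton and the
photon each enter the decay distribution through such a transverse projector,
and therefore
\begin{equation}
\Delta=\big\langle W(\hat d_{\rm lepton})\big\rangle,\qquad
\big\langle(-1)^{m_y}\big\rangle
=\big\langle W(\hat d_{\rm lepton})\,W(\hat d_\gamma)\big\rangle .
\label{moments}
\end{equation}

The bound $0\le\Delta_1\le1/2$ is evident from (\ref{NLX}). The bounds on
$\Delta_2$ and $\Delta_8$ require the explicit amplitudes.

\medskip\noindent{\bf Bounds for light quarks.}
Put $r=2s_1s_2/(s_1^2+s_2^2)$. Inserting (\ref{quark}) in (\ref{NLX}) and adding
the terms with $s_1\leftrightarrow s_2$, we find
\begin{equation}
\Delta_1=\frac{r}{2r+s_3},\qquad
\Delta_2=\frac{3rs_3+2s_3^2}{18+18rs_3+3s_3^2},\qquad
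\Delta_8=\frac{x_3(x_3-4r)}{7-2s_3+3s_3^2+8rs_3}.
\label{quarkDelta}
\end{equation}
In $q\bar q$ annihilation $s_3>1$ and $0<r\le1$. In $qg$ scattering $s_3<0$ and
$-1<r<0$. In both cases $rs_3>0$ and $rx_3<0$, which gives
$0\le\Delta_2\le2/3$ and $\Delta_8\ge0$. Five times the denominator of
$\Delta_8$ minus seven times its numerator equals
\[
28(1+r)+4s_3+8s_3^2+12rs_3=(1+r)(28+4s_3+8s_3^2)+8rs_3x_3 .
\]
The left side is manifestly positive for $q\bar q$, and the right side for
$qg$. Thus $\Delta_8\le5/7$.

All six endpoints are approached. In $qg$ scattering with $s_3\to0$ and
$r\to-1$ we have $(\Delta_1,\Delta_2,\Delta_8)\to(\frac12,0,\frac57)$. For
$|s_3|\to\infty$ we have $(\Delta_1,\Delta_2)\to(0,\frac23)$. At the $q\bar q$
threshold $\Delta_8\to0$. Narrow parton distributions and a narrow bin can
select any of these regions, so no smaller intervals are valid for all
energies and structure functions.

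\medskip\noindent{\bf Bounds for gluon fusion.}
The $s_j$ are the roots of $s^3=s^2+Rs+Q$, so their symmetric sums reduce to
polynomials in $R$ and $Q$. Summing (\ref{singlet}) over the three choices of
the odd gluon gives
\begin{equation}
\begin{aligned}
\textstyle\sum b^2&=2R^4(1+4R)-2R^2(3+14R)Q-2R(2+23R)Q^2-6Q^3,\\
\textstyle\sum c^2&=2R^2(1+4R+2R^2)Q+4R(1+4R)Q^2+6Q^3,\\
\textstyle\sum ac&=\textstyle\sum c^2-4R(R+Q)(R^3+Q).
\end{aligned}
\label{sums}
\end{equation}
As a check,
$\sum(b^2+c^2)=2R^2[R^2(1+4R)-2(1+5R-R^2)Q-15Q^2]$ reproduces the known
$gg\to\chi_1g$ cross section \cite{GTW}. Our $\Delta_1$ for $gg$ and
$q\bar q$ also agrees with the density matrices in the Appendix of
Ref.~\cite{VHBT}, when their quantization axis is taken along $\hat y$.

For the octet, Eqs.~(\ref{octet}) and (\ref{NLX}), with the equal helicity term
included, give
\begin{align*}
L_8&=\sum_ls_l^2x_l^2\Big\{1+\sum_j(s_j^4+4s_j^2x_j^2)
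+2\gamma_l\Big[\sum_js_j^3x_j-2s_l^3\Big]\Big\},\\
N_8&=\sum_ls_l^2x_l^2\Big\{3+\sum_j(3s_j^4+4x_j^4)
+2\gamma_l\Big[\sum_j(2s_j^2x_j^2+s_j^3x_j+2s_jx_j^3)
-2s_l^3-4s_lx_l^2\Big]\Big\}.
\end{align*}
Here $\gamma_ls_l^2x_l^2=-2Qs_lx_l^3/(R+Q)$, and the required sums are
\begin{gather*}
\textstyle\sum s_j^4=1+4R+2R^2+4Q,\qquad \sum x_j^4=2(1+R)^2-8Q,\qquad
\sum s_j^2x_j^2=2(R^2-Q),\\
\textstyle\sum s_j^3x_j=-R-2R^2-Q,\qquad \sum s_jx_j^3=-R-2R^2+5Q,\\
\textstyle\sum s_j^4x_j^3=-R^3-7R^2Q+2Q^2,\qquad
\sum s_j^2x_j^5=R^2+3R^3-(2+11R+7R^2)Q+8Q^2 .
\end{gather*}
The result is
\begin{equation}
\begin{aligned}
\tfrac14(R+Q)L_8={}&R^3(1+2R+5R^2)+R(R^3-11R^2-2R-1)Q\\
&-(1-4R+13R^2)Q^2+11Q^3,\\
\tfrac14(R+Q)N_8={}&7R^3(1+R)^2+R(3R^3-R^2-6R-7)Q\\
&-(15+28R+39R^2)Q^2+21Q^3 .
\end{aligned}
\label{LN8}
\end{equation}

Since $2N_2-3L_2=\sum(2a^2+\frac14b^2-ac)$, the four bounds
$\Delta_2\le2/3$, $\Delta_2\ge0$, $\Delta_8\ge0$ and $\Delta_8\le5/7$ follow, in
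this order, from the positivity of
\begin{align*}
G_1&=-\textstyle\sum ac=4R^5+2R^2(1-4R)Q-16R^2Q^2-6Q^3,\\
G_2&=36L_2=6R^4(3+4R)+2R^2(8R^2-62R-35)Q-2R(10+79R)Q^2+42Q^3,\\
G_3&=\tfrac14(R+Q)L_8,\\
G_4&=\tfrac1{16}(R+Q)(5N_8-7L_8)\\
&=7R^3(1+2R)+R(2R^3+18R^2-4R-7)Q-(17+42R+26R^2)Q^2+7Q^3 .
\end{align*}

To prove positivity, fix $R$. Then $tu=s(s-1)-R$, so $Q=stu$ increases with $s$
in the physical region. The condition $4tu\le(s-1)^2$ becomes
$(s-1)(3s+1)\le4R$. Hence $Q$ runs over an interval from 0 up to its value at
$t=u=-\tau$, where
\begin{equation}
R=\tau(2+3\tau),\qquad Q=\tau^2(1+2\tau)\le R^2/4 .
\label{edge}
\end{equation}
On $0\le Q\le R^2/4$ each $G_k$ is concave in $Q$. This is clear for $G_1$.
For $G_2$, $G_3$ and $G_4$, half the second derivative is at most
$(\frac{126}{4}-158)R^2$, $-(1-2R)^2-\frac34R^2$ and $(\frac{21}{4}-26)R^2$,
respectively. It is therefore enough to examine the two ends of the interval.
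At $Q=0$ all four polynomials are positive. At the other end, substitution of
(\ref{edge}) gives
\begin{align*}
G_1&=4\tau^4(2+26\tau+135\tau^2+356\tau^3+500\tau^4+354\tau^5+99\tau^6),\\
G_2&=8\tau^4(1+8\tau+42\tau^2+220\tau^3+737\tau^4+1272\tau^5+1044\tau^6
+324\tau^7),\\
G_3&=2\tau^3(3+26\tau+138\tau^2+518\tau^3+1260\tau^4+1858\tau^5+1550\tau^6
+630\tau^7+81\tau^8),\\
G_4&=2\tau^3(21+197\tau+796\tau^2+1711\tau^3+1975\tau^4+1031\tau^5+70\tau^6
+45\tau^7+162\tau^8).
\end{align*}
All coefficients are positive and $\tau>0$. This completes the derivation of
Table 1.

\sect{DISCUSSION}

We return first to the color-singlet model. Let $f_1$ and $f_2$ be the fractions
of the $\jp$'s in a given sample which come from $\chi_1$ and $\chi_2$ decays,
and neglect the $\chi_0$. Table 1 gives
\begin{equation}
0\le\frac{1-\lambda-2\nu}{3+\lambda}\le\frac12f_1+\frac23f_2
\label{csm}
\end{equation}
for arbitrary structure functions. The inequality also survives arbitrary
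positive, spin-independent $K$-factors or nuclear suppression factors, even if
they differ between subprocesses and vary over phase space. An isotropic decay
distribution requires $f_1+f_2\ge1/2$.

The $\pi N$ data quoted in Ref.~\cite{Tang} have central values
$\sigma_{dir}(\jp):\sigma(\chi_1):\sigma(\chi_2)=0.54:0.70:1$. With branching
fractions of 27\% and 13\% they give $f_1=0.22$ and $f_2=0.15$. For these
fractions,
\begin{equation}
\Delta\le0.21,\qquad \tilde\lambda\ge0.30 .
\label{numbers}
\end{equation}
In Refs.~\cite{Tang,VHBT} the $\chi_2$ comes from $gg\to\chi_2$ alone. It then
has $J_z=\pm2$ along the beam, so that $\Delta_2=0$, and (\ref{numbers})
tightens to $\Delta\le0.11$ and $\tilde\lambda\ge0.60$. These numbers are an
illustration and not a fit. The input ratios have errors of almost 30\% and are
averaged over $p_\perp$. The smaller total $\chi$ fraction of about 19\% found
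in $pA$ collisions \cite{HERAB} would give $\Delta\le0.13$.

Octet production can give isotropy, but only in restricted ways. Let $f_S$ be
the fraction of $\psi$'s formed directly from singlet or octet $^3S_1$ pairs.
If the matrix elements are non-negative, then
\begin{equation}
0\le\Delta\le\tfrac57(1-f_S).
\label{nrqcd}
\end{equation}
Thus $\lambda+2\nu\le1$ always, and isotropy requires $f_S\le8/15$. For the
$\psi'$, which has no $\chi_J(1P)$ feed-down, any nonzero $\Delta$ must at this
order come from the octet $^1S_0$ and $^3P_J$ channels. This last statement,
like (\ref{LT}) and (\ref{sumrule}), holds for matrix elements of either sign.

There is also a limit on $\lambda$ alone. From
$\lambda=(1-3\rho_{zz})/(1+\rho_{zz})$ and $\rho_{zz}\le1-\rho_{yy}$ we get
$\lambda\ge-(1+3\Delta)/(3+\Delta)$ in the Gottfried--Jackson frame, and in any
other frame with its axis in the production plane. This gives
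$\lambda\ge-1/3$ for the $^3S_1$ channels and $\lambda\ge-11/13$ for any
mixture obeying (\ref{nrqcd}). No behavior of the pion structure functions near
$x=1$ can therefore produce the fully longitudinal polarization toward which
the data tend at large $x_F$ \cite{Biino}.

Our results are exact only at order $\alpha_s^3$ and within the approximations
stated above. At the next order there are loops, and amplitudes with two
partons of each helicity, to which (\ref{structure}) does not apply. Such
corrections are known to be large for $p_\perp\gg M$. At small $p_\perp$,
intrinsic transverse momentum tilts the partonic plane away from the hadronic
one \cite{FKL}. For on-shell partons and a tilt angle $\delta$, positivity of
$\rho$ and reflection symmetry give
$1-\Delta_{obs}\ge(1-\Delta)\cos^2\delta$ for each configuration. The bound
(\ref{numbers}) then still excludes isotropy if $\delta<23^\circ$ throughout the
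sample. This condition fails at the lowest $p_\perp$, so we do not claim that
the existing $p_\perp$-averaged data prove the presence of higher twist terms.

The cleanest test is at $p_\perp$ of order $M$. It requires $\lambda$, $\nu$ and
the $\chi_J$ fractions in one and the same bin. The difference between the
$\chi_1$ and $\chi_2$ polarizations is already accessible to experiment
\cite{CMS}, and the photon--lepton moment (\ref{moments}) would test the sum
rule (\ref{sumrule}). A violation could not be absorbed in the structure
functions or in the singlet and octet matrix elements. It would measure
directly the corrections to lowest order NRQCD.

\end{document}
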